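\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pur}[1]{|#1\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Universality of EPR Pairs for Simultaneous Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a simultaneous message protocol that uses an arbitrary shared entangled state and $c$ bits or qubits of communication can be simulated, to any constant accuracy, with EPR pairs only and $\Oh{c^2}$ bits or qubits. The bound does not depend on the input length or on the dimension of the state. Coudron and Harrow proved that EPR pairs are universal when the players can talk to each other. For simultaneous messages the best simulation we know of had exponential cost.

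Our method partitions the Schmidt coefficients by magnitude and disposes of the surplus entanglement of each class by local measurements. Neither player knows whether this has produced the right state, but the referee can tell from a few inner products.

The quadratic overhead is optimal. We give a task with classical inputs and a quantum output that costs $\Oh{c}$ qubits with a suitable shared state and $\Omega(c^2)$ qubits with unlimited EPR pairs. We also obtain $(i)$ a classical relation for which the two costs are $\Oh{c}$ and $\Omega(c^{9/8})$; and $(ii)$ an improvement of the Coudron--Harrow simulation with error $\epsilon$, from cost $\Oh{(c+\lg(1/\epsilon))/\epsilon}$ to $\Oh{c/\sqrt\epsilon}$.
\end{abstract}

\section{Introduction}

There are two natural ways to let communicating players share entanglement. They can be given any state they wish, or they can be given as many EPR pairs $\Phi=(\ket{00}+\ket{11})/\sqrt2$ as they wish. In a study of one-way and simultaneous protocols, Gavinsky \cite{Gav08} asked whether EPR pairs are a universal source of entanglement for communication complexity. Coudron and Harrow \cite{CH19} showed that they are, up to a constant factor, if the players can exchange messages. Their simulation spends some communication on converting EPR pairs into a more useful state. As they point out, it does not cover the simultaneous message model, where the players have no channel between them.

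In that model Alice and Bob share a finite-dimensional state $\psi$, which we may assume pure, and receive classical inputs $x$ and $y$. Each operates locally and sends one message to a referee, who has no input and produces a classical or quantum output. We use the following terms.
\begin{description}
\item[Cost] is the total length $c\ge1$ of the two messages, which consist either of bits or of qubits.
\item[An EPR protocol] is one where $\psi=\Phi^{\otimes n}$, with no restriction on $n$.
\item[Simulation with error $\epsilon$] means that, on every input $(x,y)$, the outputs of the two protocols are within trace distance $\epsilon$.
\end{description}

Table~\ref{tab:results} lists the known and the new bounds. For Boolean functions, a protocol of cost $c$ can be replaced by a simultaneous one of cost $2^{\Oh c}$ that uses just shared randomness \cite{SZ08}. To our knowledge, nothing better was known with EPR pairs.

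\begin{table}[t]
\caption{Cost with EPR pairs of a task that costs $c$ with arbitrary entanglement. Rows that do not mention the error $\epsilon$ are for constant error.}
\label{tab:results}
\medskip\centering
\begin{tabular}{l|lll}
 & model & task & cost with EPR pairs\\ \hline
\cite[Thm.~1]{CH19} & interactive & any Boolean function & $\Oh{(c+\lg(1/\epsilon))/\epsilon}$\\
\cite{SZ08} & simultaneous & any Boolean function & $2^{\Oh c}$\\ \hline
Thm.~\ref{thm:upper} & simultaneous & any & $\Oh{c^2\lg(1/\epsilon)/\epsilon}$\\
Cor.~\ref{cor:interactive} & interactive & any Boolean function & $\Oh{c/\sqrt\epsilon}$\\
Thm.~\ref{thm:state} & simultaneous & a state generation task & $\Omega(c^2)$\\
Thm.~\ref{thm:relation} & simultaneous & a relation & $\Omega(c^{9/8})$
\end{tabular}
\end{table}

We determine the worst-case price of restricting simultaneous protocols to EPR pairs: cost $c$ becomes $\Theta(c^2)$. The upper bound applies to functions, relations, sampling and state generation alike, and classical messages remain classical. Thus the problems of polylogarithmic cost are the same under both definitions of shared entanglement. The matching lower bound is for state generation. Even for relations the overhead is polynomial, so the constant-factor theorem of the interactive setting has no general counterpart here.

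Section~\ref{sec:partition} contains the simulation. The players start from the desired state in which every Schmidt vector is padded with extra EPR pairs, in a number chosen to make all the coefficients nearly equal. Discarding the padding would destroy the coherence between different classes of coefficients. They measure it instead, in such a way that the only damage is a sign on each class. If there are $\Delta$ classes, all these signs are determined by about $\lg\Delta$ bits that the referee can compute. So one attempt in $\Oh\Delta$ succeeds, and the referee knows which. We then show that $\Delta=\Oh c$ classes always suffice.

Section~\ref{sec:lower} proves the quadratic lower bound. Its main tool turns a protocol with short messages into a strategy with no messages. Section~\ref{sec:relations} applies the same tool to a relation.

\section{Related work}

\paragraph{\em Entanglement dilution.}
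Producing a non-maximally entangled state from EPR pairs takes communication \cite{LP99,HL04,HW03}, in an amount governed by the spread of its Schmidt coefficients \cite{Har09}. Replacing the message by a guess makes the success probability exponentially small in its length \cite{HL04}. Our success probability is only inverse linear in the spread, which is possible because success is announced to a third party. Grouping coefficients by their rounded logarithms is standard in this area \cite{LP99,CH19}, as it is for character frequencies in compressed data structures \cite{BCGNN14}. Conversions with no communication and no referee are studied by George and Chitambar \cite{GC23}.

\paragraph{\em Interactive protocols.}
Coudron and Harrow \cite{CH19} showed that a short protocol barely notices the coherence between Schmidt coefficients of very different sizes, so the shared state can be replaced by a mixture of states of small spread. Our Lemma~\ref{lem:window} is a sharper form of their idea, with a different proof.

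\paragraph{\em Nonlocal games.}
Maximally entangled states are not always optimal in nonlocal games \cite{JP11,VW11,Reg12}, not even for perfect play \cite{Lal26}. These results do not separate the two communication models, because a referee can combine long messages in arbitrary ways. In the other direction, a state of dimension $d$ can be replaced by a maximally entangled one while losing a factor $\Oh{\lg d}$ in winning probability \cite[Thm.~10]{JP11}. This does not give a simulation, because the successful runs cannot be recognized. Section~\ref{sec:relations} builds on the game of Junge and Palazuelos \cite{JP11}, in the version and with the entropy argument of Regev \cite{Reg12}.

\paragraph{\em Quantum inputs.}
EPR pairs can be much weaker than general states when the players receive quantum systems, as in gate simulation \cite{HL11} and coherent state exchange \cite{LTW13}. All our inputs are classical, which is what allows the players to make repeated attempts.

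\section{Spectrum partitioning} \label{sec:partition}

Write $\psi=\sum_i\sqrt{\lambda_i}\,\ket{ii}$ with all $\lambda_i>0$, and call $\lg(\lambda_{\max}/\lambda_{\min})$ the {\em spread} of $\psi$. Assume for now that it is at most an integer $\Delta\ge1$. We assign to index $i$ the class
\[ e(i)=\lceil\lg(\lambda_i/\lambda_{\min})\rceil\in\{0,\dots,\Delta\}. \]
Let $r=\lceil\lg(\Delta+1)\rceil$, so that $2^r\le2\Delta$, and let $e(i)=\sum_{k<r}e_k(i)2^k$ be the binary expansion of the class. An {\em attempt} to prepare $\psi$ has three steps.

\begin{enumerate}
\item Identify $\Omega=\{(i,u):u\in\{0,1\}^{e(i)}\}$ with a subset of $\{0,1\}^n$, for $n=\lceil\lg|\Omega|\rceil$. The players take $n$ EPR pairs and each measures whether their string lies in $\Omega$. They get the same outcome. With probability at least $1/2$ it is positive, and then their state is proportional to $\sum_i2^{e(i)/2}\ket{ii}\otimes\Phi^{\otimes e(i)}$.

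\item Let $\gamma_i=\lambda_i/(\lambda_{\min}2^{e(i)})\in(1/2,1]$. Alice makes a measurement whose successful outcome has operator $\sum_i\sqrt{\gamma_i}\,\ket i\bra i$. It succeeds with probability at least $1/2$ and leaves $\sum_i\sqrt{\lambda_i}\,\ket{ii}\otimes\Phi^{\otimes e(i)}$.

\item Controlled on $i$, each player isometrically fills $r$ blocks, where block $k$ has $2^k$ qubits. If $e_k(i)=1$, the block receives the next $2^k$ halves of the padding $\Phi^{\otimes e(i)}$, and Bob also applies a Hadamard gate to each of his. If $e_k(i)=0$, it receives $\ket+^{\otimes2^k}$. The players measure all the blocks in the standard basis, obtaining strings $a_k$ and $b_k$.
\end{enumerate}

Each player reports these strings and a flag saying whether their previous steps succeeded, at most $2\Delta$ bits in all. The attempt is {\em accepted} if both flags are positive and $a_k\cdot b_k\equiv0\pmod2$ for every $k<r$.

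\begin{example}
Let $\lambda=(1/2,1/4,1/4)$. The classes are $(1,0,0)$ and $|\Omega|=4$, so two EPR pairs are needed and the first two steps never fail. There is one block, of one qubit. The players end up with $\psi$ unless $a_0=b_0=1$, in which case the first amplitude has the wrong sign.
\end{example}

\subsection{Success probability}

\begin{lemma} \label{lem:herald}
An attempt is accepted with probability at least $1/(8\Delta)$. Conditioned on any accepted pair of reports, the players hold exactly $\psi$.
\end{lemma}
\begin{proof}
Consider a block of $w=2^k$ qubits. If $e_k(i)=1$, the outcome $(a_k,b_k)$ has amplitude $2^{-w}(-1)^{a_k\cdot b_k}$. If $e_k(i)=0$, it has amplitude $2^{-w}$. Hence all the outcomes of step 3 are equally likely, and they leave the state
\begin{equation} \label{eq:signs}
\sum_i(-1)^{\sum_ke_k(i)\,(a_k\cdot b_k)}\sqrt{\lambda_i}\,\ket{ii}.
\end{equation}
This is $\psi$ when all the inner products are even. They are independent, and each is even with probability at least $1/2$. The acceptance probability is thus at least $2^{-r}/4\ge1/(8\Delta)$.
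\end{proof}

This probability is optimal up to a constant factor. Consider the embezzling state \cite{vDH03}
\[ \mu_d=\sum_{i=1}^d\frac{\ket{ii}}{\sqrt{iH_d}},\qquad H_d=\sum_{i=1}^d\frac1i\ge\ln d, \]
whose spread is $\lg d$. The following elementary bound is also needed in Section~\ref{sec:lower}.

\begin{lemma} \label{lem:fidelity}
If $\rho$ is obtained from EPR pairs by local operations and shared randomness, then $\bra{\mu_d}\rho\ket{\mu_d}\le4/H_d$.
\end{lemma}
\begin{proof}
Fix the randomness and dilate the operations to isometries. The resulting pure state $\Psi$ has $D$ Schmidt amplitudes equal to $D^{-1/2}$, for some $D$. We have $\bra{\mu_d}\rho\ket{\mu_d}=|\langle\mu_d\otimes\chi|\Psi\rangle|^2$ for some unit vector $\chi$ on the discarded registers. If $\chi$ has Schmidt amplitudes $\chi_j$, those of $\mu_d\otimes\chi$ are $\chi_j/\sqrt{iH_d}$. Suppose that $k_j$ of the $D$ largest have index $j$. By von Neumann's trace inequality and then Cauchy--Schwarz,
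\[ |\langle\mu_d\otimes\chi|\Psi\rangle|\le\frac1{\sqrt{DH_d}}\sum_j\chi_j\cdot2\sqrt{k_j}\le\frac2{\sqrt{H_d}}. \]
\end{proof}

\subsection{Handling arbitrary spread}

The spread of $\psi$ need not be bounded in terms of the cost. We reduce it by looking at the spectrum through a randomly placed window, for which we use the sine profile familiar from phase estimation. Say that an operator has {\em weight} at most $\Gamma$ if it can be written as $\sum_\alpha A_\alpha\otimes B_\alpha$ with $\sum_\alpha\|A_\alpha\|\,\|B_\alpha\|\le\Gamma$.

\begin{lemma} \label{lem:window}
For every $\psi$ and every integer $W\ge2$ there is a finite mixture $\rho=\sum_sp_s\ket{\psi_s}\bra{\psi_s}$ of states of spread at most $2W$ with the following property. If $0\le M\le\Id$ has weight at most $2^c$, where $c\ge1$, then
\[ |\Tr(M\rho)-\bra\psi M\ket\psi|\le67\,(2c+1)^2/W^2. \]
\end{lemma}
\begin{proof}
Let $j(i)=\lfloor\lg(1/\lambda_i)\rfloor$. Let $w_k=\sqrt{2/W}\sin(\pi k/W)$ for integers $0<k<W$, and $w_k=0$ otherwise. Then $\sum_kw_k^2=1$ and $\sum_k(w_{k+1}-w_k)^2=4\sin^2(\pi/2W)\le\pi^2/W^2$. For integers $s$ define
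\[ \sqrt{p_s}\,\psi_s=\sum_iw_{j(i)-s}\sqrt{\lambda_i}\,\ket{ii}. \]
The $p_s$ add up to 1. As $\sin(\pi/W)\ge2/W$, the nonzero squared amplitudes of $\psi_s$ are within a factor $2^{W-1}(W/2)^2\le2^{2W}$ of each other.

Now consider the trigonometric polynomial
\[ F(\theta)=\sum_{i,i'}\sqrt{\lambda_i\lambda_{i'}}\;e^{\ii\theta(j(i)-j(i'))}\bra{i'i'}M\ket{ii}. \]
Let $\nu$ be the even probability measure on $[-\pi,\pi]$ with density $|\sum_kw_ke^{\ii k\theta}|^2/2\pi$. Since $\int e^{\ii h\theta}d\nu=\sum_kw_kw_{k+h}$, we have $\Tr(M\rho)=\int F\,d\nu$, whereas $\bra\psi M\ket\psi=F(0)$.

For real $\theta$, $F(\theta)$ is the expectation of $M$ in a unit vector, so $|F(\theta)|\le1$. For complex $\theta$ put $D_\theta=\mathrm{diag}(\sqrt{\lambda_i}\,e^{\ii\theta j(i)})$, so that
\[ F(\theta)=\sum_\alpha\Tr\left(D_{-\theta}A_\alpha D_\theta B_\alpha^{\mathsf T}\right). \]
Recall that $\lambda_i\le2^{-j(i)}<2\lambda_i$. On the lines $\operatorname{Im}\theta=\pm\frac12\ln2$, therefore, one of $D_\theta$ and $D_{-\theta}$ has operator norm at most 1 and the other has trace norm at most $\sqrt2$. Thus $|F|\le2^{c+1/2}$ on those lines. The Hadamard three-lines theorem, applied on each side of the real axis, gives $|F(\theta)|\le e^{(2c+1)|\operatorname{Im}\theta|}$ between them. Cauchy's estimate on circles of radius $1/(2c+1)<\frac12\ln2$ then gives $|F''|\le2e(2c+1)^2$ on the real axis.

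Finally, $\theta^2\le\frac{\pi^2}4|e^{\ii\theta}-1|^2$ on $[-\pi,\pi]$. By Taylor's theorem, the evenness of $\nu$ and Parseval's identity,
\[ \left|\int F\,d\nu-F(0)\right|\le e(2c+1)^2\int\theta^2d\nu\le e(2c+1)^2\,\frac{\pi^2}4\sum_k(w_{k+1}-w_k)^2\le\frac{67\,(2c+1)^2}{W^2}. \]
\end{proof}

\subsection{The simulation}

Take a simultaneous protocol of cost $c$, an input, and a two-outcome test on the referee's output. The test corresponds to an operator $0\le E\le\Id$ on the $c$ message qubits, where we regard bits as qubits. The $4^c$ Pauli coefficients of $E$ have squares adding up to at most 1, so their absolute values add up to at most $2^c$. Each Pauli operator is a product across the two messages, and the adjoints of the players' channels do not increase operator norms. Hence the test corresponds to an operator $0\le M\le\Id$ of weight at most $2^c$ on the shared state. With $W=\lceil12(2c+1)/\sqrt\epsilon\,\rceil$, replacing $\psi$ by the mixture of Lemma~\ref{lem:window} therefore moves the output by at most $\epsilon/2$ in trace distance.

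The EPR protocol is as follows. By measuring EPR pairs, the players sample a common $s$ from a distribution within distance $\epsilon/4$ of $(p_s)$. They make $\lceil16W\ln(4/\epsilon)\rceil$ independent attempts to prepare $\psi_s$, with $\Delta=2W$. After each attempt they run the original protocol on the registers they obtained, or on arbitrary states if a step failed. They send all the reports and all the messages. The referee finds the first accepted attempt and treats its messages as in the original protocol.

By Lemma~\ref{lem:herald}, some attempt is accepted except with probability $\epsilon/4$, and then the output is exactly that of the original protocol on $\psi_s$. Each attempt costs at most $c+8W$. We have proved our main upper bound.

\begin{theorem} \label{thm:upper}
For any $0<\epsilon\le1/2$, a simultaneous protocol of cost $c$ with an arbitrary shared state can be simulated with error $\epsilon$ by an EPR protocol of cost $\Oh{c^2\lg(1/\epsilon)/\epsilon}$. If the original messages are classical, so are the new ones.
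\end{theorem}

Taking $\epsilon=1/12$ and the majority of a constant number of runs restores an error bound of $1/3$.

\begin{corollary}
A partial or total function of bounded-error simultaneous complexity $c$ with arbitrary entanglement has complexity $\Oh{c^2}$ with EPR pairs. This holds both for classical and for quantum messages.
\end{corollary}

\subsection{Application to interactive protocols}

If the players can talk, the signs in Eq.~(\ref{eq:signs}) can simply be corrected.

\begin{corollary} \label{cor:interactive}
Consider an interactive protocol that uses an arbitrary shared state and $c$ qubits of communication, and leaves its output with one player. It can be simulated with error $\epsilon\le1/2$ by an EPR protocol of cost $\Oh{c/\sqrt\epsilon}$ with the same number of rounds.
\end{corollary}
\begin{proof}
Sending a qubit is the map $\sum_{b\in\{0,1\}}\bra b_{\rm sender}\otimes\ket b_{\rm receiver}$. So the purified protocol is a sum of $2^c$ products of contractions, and a test on its output has weight at most $4^c$. Lemma~\ref{lem:window} gives error $\epsilon/2$ with $W=\Oh{c/\sqrt\epsilon}$, and the players sample $s$ as before.

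Say Alice speaks first. She makes $\Oh{\lg(1/\epsilon)}$ attempts, so that her steps 1 and 2 succeed in one of them except with probability $\epsilon/4$. She adds the index of that attempt and its strings $a_k$ to her first message. Bob completes the same attempt and undoes the signs in Eq.~(\ref{eq:signs}). They now share $\psi_s$.
\end{proof}

\section{A matching lower bound} \label{sec:lower}

Lemma~\ref{lem:fidelity} shows that our attempts cannot be improved, but an EPR protocol need not consist of attempts. We force it to behave as if it did, by requiring the referee to quote a long random tag from each input. Short messages can reveal only a few tags, and so the players can guess which one will be quoted.

From now on entropies are in nats. For a state $\rho$ on a system $Q$ we write $\pur{\sqrt\rho}=\sum_i\sqrt\rho\,\ket i\otimes\ket i$ for its canonical purification. Distances between such vectors are Hilbert--Schmidt distances $\|\cdot\|_2$ between square roots. We use three standard facts, where $X$ is classical.
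\begin{description}
\item[(F1)] If $Q$ consists of $C$ qubits and of a system independent of $X$, then $I(X{:}Q)\le2C$.
\item[(F2)] If $X$ consists of independent parts $X_i$, then $\sum_iI(X_i{:}Q)\le I(X{:}Q)$.
\item[(F3)] If $Q$ is in state $\rho_x$ when $X=x$, then $\E\|\sqrt{\rho_x}-\E\sqrt{\rho_x}\|_2^2\le I(X{:}Q)$.
\end{description}
The last follows from $\|\sqrt\rho-\sqrt\sigma\|_2^2\le-2\ln\Tr(\sqrt\rho\sqrt\sigma)\le D(\rho\|\sigma)$ \cite{CL14} with $\sigma=\E\rho_x$, because the mean minimizes the mean squared distance.

\subsection{Guessing the referee's output}

Suppose that Alice's input contains a {\em tag} $h_s\in\{0,1\}^m$ for each $s$ in a finite ordered set of {\em names}, where $m$ is a multiple of 8. Take an EPR protocol of cost $C$ and run it in purified form. That is, all operations are isometries, and Alice holds the tags in uniform superposition, in registers that she uses only as controls. The rest of the inputs may be fixed or in an independent superposition. Let $\Xi$ be the final state. Put
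\begin{equation} \label{eq:p}
p=\frac1{100\,(1+16C/m)},
\end{equation}
and let $\cS$ contain each name independently with probability $p$.

The next lemma combines the counting used for random access codes \cite{Nay99} with Zhandry's observation \cite{Zha19} that knowledge of a random value shows up as a disturbance of its purification.

\begin{lemma} \label{lem:guess}
There are contractions $G_s$, acting on Alice's registers and fresh ancillas, such that:
$(i)$ $G_s$ is determined by Alice's part of the run and by the elements of $\cS$ smaller than $s$;
$(ii)$ the $G_s$ with $s\in\cS$ are the operators of distinct outcomes of a measurement;
$(iii)$ if a projective measurement $\{E_{s,t}\}$ on the referee's registers yields a pair with $t=h_s$ with probability at least $49/50$, and $E_s=\sum_tE_{s,t}$, then
\[ \E_\cS\sum_s\|(\Id-G_s)E_s\Xi\|^2\le1/16. \]
\end{lemma}
\begin{proof}
Let $\Xi^0$ be the state when only Alice has acted, and let $Q$ consist of her message and Bob's halves of the EPR pairs. Then $\Xi$ arises from $\Xi^0$ by an isometry on $Q$. Cut each tag into $m/8$ bytes $h_{s,j}$. By (F1) and (F2), some position $j$ satisfies $\sum_sI(h_{s,j}{:}Q)\le16C/m$. Fix this $j$.

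For a name $s$, let $\omega_b$ be the state of $Q$ given $h_{s,j}=b$. Purifications are unique up to isometry. So, after adding ancillas, there is a unitary $U_s$ on Alice's side, controlled by this byte, with $U_s\Xi^0=\frac1{16}\sum_b\ket b\pur{\sqrt{\omega_b}}$. Define the projector
\[ L_s=\Id-U_s^\dagger\,(\ket+\bra+^{\otimes8}\otimes\Id)\,U_s, \]
where $\ket+\bra+^{\otimes8}$ acts on the byte. Then $\|L_s\Xi\|^2=1-\|\E\sqrt{\omega_b}\|_2^2$, which is the variance in (F3). Hence
\begin{equation} \label{eq:few}
\sum_s\|L_s\Xi\|^2\le16C/m.
\end{equation}

Let $E_s^b$ be the sum of the $E_{s,t}$ for which $t$ has $j$th byte $b$, and let $\Lambda_s^b$ project onto $h_{s,j}=b$. The projector $\Lambda=\sum_{s,b}\Lambda_s^bE_s^b$ satisfies $\|\Xi-\Lambda\Xi\|^2\le1/50$. Since $U_s$ commutes with $\Lambda_s^b$, we have $\|(\Id-L_s)\Lambda_s^b\|=1/16$. The $E_s^b$ are mutually orthogonal and commute with Alice's operators, so $\sum_s\|(\Id-L_s)E_s\Lambda\Xi\|^2\le1/256$. By the triangle inequality,
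\begin{equation} \label{eq:fires}
\sum_s\|(\Id-L_s)E_s\Xi\|^2\le\left(1/16+1/\sqrt{50}\right)^2<1/20.
\end{equation}

Alice measures the projectors $L_s$, $s\in\cS$, in increasing order until one succeeds. Accordingly, for any name $s$, let $G_s=L_s(\Id-L_{s_q})\cdots(\Id-L_{s_1})$, where $s_1<\dots<s_q$ are the elements of $\cS$ below $s$. This gives $(i)$ and $(ii)$.

For projectors $P_i$ we have Sen's inequality \cite{Sen11} $\|v-P_n\cdots P_1v\|^2\le\sum_i\|v-P_iv\|^2$. It follows by induction from the orthogonal decomposition $v-P_nv'=(v-P_nv)+P_n(v-v')$. Apply it to $v=E_s\Xi$ and sum over $s$. By Eqs.~(\ref{eq:few}) and (\ref{eq:fires}), the expectation in $(iii)$ is at most $1/20+16pC/m\le1/20+1/100<1/16$.
\end{proof}

\subsection{Generating a state}

Let $m$ be a multiple of 8 and let $N=d=2^m$. Alice's input is $x=(x_1,\dots,x_N)$ with $x_s=(h_s,P_s)$, where $h_s$ is an $m$-bit tag and $P_s$ is one of the $d^2$ Pauli operators $X^aZ^b$ on $m$ qubits. Bob's input $y$ has entries $y_s=(h'_s,P'_s)$ of the same kind. The referee must output
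\[ \Theta_{xy}=\frac1{\sqrt N}\sum_s\ket s\ket{h_s}\ket{h'_s}\otimes(P_s\otimes P'_s)\,\mu_d. \]
The tags will let the players guess $s$. The superposition over $s$ will ensure that, when they guess right, they can recover $\mu_d$ from their purified inputs.

\begin{theorem} \label{thm:state}
The state $\Theta_{xy}$ can be generated exactly by a simultaneous protocol of cost $6m$. Every EPR protocol that generates it within trace distance $1/100$ on all inputs has cost $\Omega(m^2)$.
\end{theorem}
\begin{proof}
For the upper bound the players share $\Phi^{\otimes m}\otimes\mu_d$. Alice applies $\ket s\ket i\mapsto\ket s\ket{h_s}P_s\ket i$, Bob does the same with his input, and they send everything. The referee erases one copy of $s$ using the other.

For the lower bound, take an EPR protocol of cost $C\le m^2$, with $m$ large and with uniformly random inputs. We proceed in four steps.

\medskip\noindent{\em Limiting the influence of each entry.}
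Let $Q$ consist of Alice's message and Bob's halves of the EPR pairs. For a random permutation $\pi$ of the names, (F1) and the chain rule give
\[ \sum_t\E_\pi\,I(x_{\pi(t)}{:}Q\mid x_{\pi(1)},\dots,x_{\pi(t-1)})\le2C. \]
One of the last $\sqrt N$ terms is at most $2C/\sqrt N$. Given the set $Z=\{\pi(1),\dots,\pi(t)\}$, the name $\pi(t)$ is uniform in $Z$. So there is a set $Z$ with $|Z|>N-\sqrt N$ on which the average of $I(x_s{:}Q\mid x_{Z\setminus\{s\}})$ is at most $2C/\sqrt N$.

Let Alice begin by replacing her entries outside $Z$ with fresh random ones, and modify Bob in the same way. Changing $2\sqrt N$ entries moves $\Theta_{xy}$ by $\Oh{N^{-1/4}}$, so the new protocol has error at most $1/50$. Let $\rho_x$ be its state on $Q$. Pick a uniform name $s$, and let $(x',y')$ be $(x,y)$ with $x_s$ and $y_s$ resampled. By (F3), conditioned on the other entries,
\begin{equation} \label{eq:influence}
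\E\|\sqrt{\rho_x}-\sqrt{\rho_{x'}}\|_2^2\le4C/\sqrt N=o(1).
\end{equation}
The same holds for Bob.

\medskip\noindent{\em Purifying the protocol.}
The vector $\pur{\sqrt{\rho_x}}$ is maximally mixed on Bob's halves. So it is obtained from the EPR pairs by an isometry on Alice's side, and this isometry dilates her channel. Use this dilation, the corresponding one for Bob, and any dilation for the referee. Call the final state $\Xi_{xy}$. Then $\|\Xi_{xy}-\Xi_{x'y}\|=\|\sqrt{\rho_x}-\sqrt{\rho_{x'}}\|_2$, and similarly for $y$. Thus Eq.~(\ref{eq:influence}) gives $\E\|\Xi_{xy}-\Xi_{x'y'}\|^2=o(1)$.

Let $\chi_{xy}=(\bra{\Theta_{xy}}\otimes\Id)\,\Xi_{xy}$, a vector on all the registers except the output. Correctness gives $\|\Xi_{xy}-\Theta_{xy}\otimes\chi_{xy}\|^2\le1/50$. Also $\|\chi_{xy}-\chi_{x'y'}\|\le\|\Xi_{xy}-\Xi_{x'y'}\|+2/\sqrt N$. Let $\chi^s_{xy}$ be the average of $\chi_{xy}$ over $x_s$ and $y_s$. By convexity,
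\begin{equation} \label{eq:junk}
\frac1N\sum_s\E\|\chi_{xy}-\chi^s_{xy}\|^2=o(1).
\end{equation}

\medskip\noindent{\em Recovering $\mu_d$.}
Put the inputs in superposition. Let $E_s$ project the first output register onto $\ket s$, let $\beta$ be the reciprocal of the square root of the number of pairs $(x,y)$, and define
\[ \Xi=\beta\sum_{x,y}\ket x\ket y\otimes\Xi_{xy},\qquad\Gamma_s=\beta\sum_{x,y}\ket x\ket y\otimes E_s\Theta_{xy}\otimes\chi^s_{xy}. \]
Since $\|E_s\Theta_{xy}\|^2=1/N$, Eq.~(\ref{eq:junk}) and the triangle inequality yield
\[ \sum_s\|E_s\Xi-\Gamma_s\|^2\le\left(1/\sqrt{50}+o(1)\right)^2\le1/16. \]

The vector $\chi^s_{xy}$ does not depend on $P_s$ or $P'_s$. So in $\Gamma_s$ the input registers holding $P_s$ and $P'_s$, together with the last two output registers, form a tensor factor
\[ d^{-2}\sum_{P,P'}\ket P\ket{P'}\otimes(P\otimes P')\,\mu_d. \]
Let $V$ be the unitary $\ket P\mapsto(P^\dagger\otimes\Id)\,\Phi^{\otimes m}$. The teleportation identity says that
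\[ d^{-1}\sum_PV\ket P\otimes P\varphi=\varphi\otimes\Phi^{\otimes m} \]
for every $m$-qubit vector $\varphi$. Hence, if each player applies $V$ to their $s$th Pauli register in $\Gamma_s$, the first halves of those two registers hold $\mu_d$. Let $\Pi_s$ be the projector onto the states with this property. It acts only on the two Pauli registers, and $\Pi_s\Gamma_s=\Gamma_s$. Therefore
\begin{equation} \label{eq:decode}
\sum_s\|(\Id-\Pi_s)E_s\Xi\|^2\le1/16.
\end{equation}

\medskip\noindent{\em Removing the referee.}
Measuring the output yields a name and its two correct tags with probability at least $49/50$. Apply Lemma~\ref{lem:guess} to Alice and to Bob with the {\em same} set $\cS$, obtaining $G_s$ and $G'_s$. Consider the norm $(\E_\cS\sum_s\|v_s\|^2)^{1/2}$ on families of vectors. The family $(E_s\Xi)$ has norm 1. By the lemma and Eq.~(\ref{eq:decode}), each of the contractions $G_s$, $G'_s$ and $\Pi_s$ moves it by at most $1/4$. So $(\Pi_sG_sG'_sE_s\Xi)$ has norm at least $1/4$. The operators $G_s$ and $G'_s$ are independent of the event $s\in\cS$, and $E_s$ commutes with $\Pi_sG_sG'_s$. It follows that
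\[ \E_\cS\sum_{s\in\cS}\|\Pi_sG_sG'_s\,\Xi\|^2\ge p/16. \]

The left side does not involve the referee, and it describes a procedure without communication. The players share $\cS$, prepare their inputs in superposition, run their parts of the protocol and discard the messages. Then they perform the measurements of Lemma~\ref{lem:guess}. A player who obtains $s$ applies $V$ to the $s$th Pauli register and outputs its first half. A player who obtains no name outputs anything. The resulting state $\rho$ has $\bra{\mu_d}\rho\ket{\mu_d}\ge p/16$.

By Lemma~\ref{lem:fidelity}, $p\le64/(m\ln2)$. By Eq.~(\ref{eq:p}), $C=\Omega(m^2)$.
\end{proof}

\section{A lower bound for relations} \label{sec:relations}

We now show that a polynomial overhead remains when the output is classical. We need a game with short answers that can be won almost always with general entanglement, but rarely with EPR pairs.

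Its building block is a variant of Regev's game \cite{Reg12}. Let $K$ be a power of two, and index coordinates by the bit strings $i$ of length $\lg K$. In a {\em level} of size $K$, Alice receives a uniform $z\in\{\pm1\}^K$. She answers with a string $a$ of $\lg K$ bits and a sign $\sigma$, which define the vector $u_i=\sigma z_i(-1)^{a\cdot i}$. Bob independently receives $z'$, and his answer defines a vector $v$ in the same way. The {\em score} is $\xi=\sin(\langle u,v\rangle/\sqrt K)$.

The full game has $T$ levels, played in parallel with independent questions. Their sizes are given by $2K_t=2^{3T2^t}$, for $1\le t\le T$, so each player's complete answer has fewer than $6T2^T$ bits. The players win if $\sum_t\xi_t\ge0.6\,T$.

\begin{lemma} \label{lem:game}
As $T$ grows, the game can be won with probability $1-o(1)$ using general entanglement. For large $T$, every strategy using EPR pairs wins with probability at most $2^{1-0.278T}$.
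\end{lemma}
\begin{proof}
The first claim uses the strategy of \cite{JP11,Reg12}. In each level the players share the state $(\ket{\bot\bot}+K^{-1/2}\sum_i\ket{ii})/\sqrt2$. Alice measures with the $2K$ vectors $(\ket\bot+\sum_iu_i\ket i)/\sqrt{2K}$, which resolve the identity, and Bob does likewise. A pair of answers has probability $(1+\zeta)^2/(8K^2)$, where $\zeta=\langle u,v\rangle/\sqrt K$. For fixed answers and random questions, $\zeta$ is a normalized sum of $K$ independent signs. So the expected score is
\[ \tfrac12\,\E[(1+\zeta)^2\sin\zeta]=\E[\zeta\sin\zeta]=\sqrt K\sin(K^{-1/2})\cos^{K-1}(K^{-1/2}), \]
which tends to $e^{-1/2}>0.606$. The levels are independent, and Hoeffding's inequality proves the claim.

With a maximally entangled state of dimension $D$, a pair of answers has probability $\tau(AB)$. Here $\tau=\Tr/D$, $A$ is Alice's POVM element, and $B$ is the transpose of Bob's.

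\medskip\noindent{\em One level.}
Write $u^J=\prod_{i\in J}u_i$. Expanding the product $e^{\ii\zeta}=\prod_i(\cos K^{-1/2}+\ii u_iv_i\sin K^{-1/2})$ gives
\[ \xi=\sum_{|J|\text{ odd}}\kappa_Ju^Jv^J,\qquad|\kappa_J|\le K^{-|J|/2}. \]
For a family of POVMs $\{A^z_{a,\sigma}\}$ let $X_J=\E_z\sum_{a,\sigma}u^JA^z_{a,\sigma}$. We claim that
\begin{equation} \label{eq:level}
\sum_{|J|\text{ odd}}|\kappa_J|\,\tau(X_J^2)\le\eta(K):=\frac{2\ln(2K)+1}{\sqrt K}.
\end{equation}
For odd $|J|$, $X_J$ is the Fourier coefficient at $J$ of the contraction-valued function $z\mapsto\sum_{a,\sigma}\sigma(-1)^{a\cdot q}A^z_{a,\sigma}$, where $q=\bigoplus_{i\in J}i$. There are $K$ such functions, so Parseval's identity gives $\sum_J\tau(X_J^2)\le K$. Thus the sets with $|J|\ge3$ contribute at most $K^{-1/2}$.

For singletons we use Regev's entropy argument. Form a state on a classical register $U\in\{\pm1\}^K$ and a $D$-dimensional system $Q$. Its block for the value $u$ is the sum of $2^{-K}A^z_{a,\sigma}/D$ over the $2K$ triples $(z,a,\sigma)$ that give $u$. The marginal on $Q$ is $\Id/D$ and all eigenvalues are at most $2K\cdot2^{-K}/D$, so $H(U|Q)\ge K\ln2-\ln(2K)$. The marginal on $U_iQ$ has blocks $(\Id\pm X_{\{i\}})/(2D)$. Since $(1+t)\ln(1+t)+(1-t)\ln(1-t)\ge t^2$ on $[-1,1]$, this gives $\ln2-H(U_i|Q)\ge\tau(X_{\{i\}}^2)/2$. Subadditivity of conditional entropy now yields $\sum_i\tau(X_{\{i\}}^2)\le2\ln(2K)$, which proves Eq.~(\ref{eq:level}).

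\medskip\noindent{\em Several levels.}
Let $S$ be a nonempty set of levels, with maximum $t$. Fix the questions of the levels below $t$. For the levels above $t$, average each player's POVM over the questions and sum over the answers. Let $\alpha$ and $\alpha'$ range over the $R=\prod_{t'<t}2K_{t'}$ answers of Alice and Bob below level $t$. The product of the scores in $S\setminus\{t\}$ is a number $M(\alpha,\alpha')\in[-1,1]$.

Define $X_{\alpha,J}$ as above for level $t$, using only the POVM elements with lower answers $\alpha$, and define $Y_{\alpha',J}$ for Bob. Consider the vectors
\[ \mathbf X_\alpha=\big(\sqrt{|\kappa_J|}\,X_{\alpha,J}\big)_J,\qquad\mathbf Y_{\alpha'}=\big(\mathrm{sign}(\kappa_J)\sqrt{|\kappa_J|}\,Y_{\alpha',J}\big)_J, \]
with the inner product given by $\tau$. The expected product of the scores in $S$ is $\sum_{\alpha,\alpha'}M(\alpha,\alpha')\langle\mathbf X_\alpha,\mathbf Y_{\alpha'}\rangle$.

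For any signs $\delta_\alpha$, the sum $\sum_\alpha\delta_\alpha\mathbf X_\alpha$ is the vector of the POVM that measures $(\alpha,a,\sigma)$ and returns $(a,\delta_\alpha\sigma)$, because every $|J|$ is odd. By Eq.~(\ref{eq:level}) its squared norm is at most $\eta(K_t)$. Averaging over random signs gives $\sum_\alpha\|\mathbf X_\alpha\|^2\le\eta(K_t)$. The same argument for Bob, and convexity, give $\|\sum_{\alpha'}M(\alpha,\alpha')\mathbf Y_{\alpha'}\|^2\le\eta(K_t)$ for each $\alpha$. As $R/K_t=2^{1-6T}$, Cauchy--Schwarz gives, for large $T$,
\[ \Big|\E\prod_{t'\in S}\xi_{t'}\Big|\le\sqrt R\;\eta(K_t)\le\sqrt2\cdot2^{-3T}\cdot6T2^T\le2^{-T}. \]

Summing over $S$, the positive variable $\prod_t(1+0.6\,\xi_t)$ has expectation at most 2. By concavity, $\lg(1+0.6\,\xi)\ge\frac{1+\xi}2\lg1.6+\frac{1-\xi}2\lg0.4$ on $[-1,1]$. When the players win, the logarithm of the variable is therefore at least $(0.8\lg1.6+0.2\lg0.4)\,T>0.278\,T$. Markov's inequality completes the proof.
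\end{proof}

To obtain a relation we attach a tag to every possible answer.

\begin{theorem} \label{thm:relation}
For infinitely many $m$ there is a relation that has a simultaneous protocol with error $1/100$, general entanglement and $4m$ classical bits, whereas every EPR protocol for it with error $1/50$ has cost $\Omega(m^{9/8})$, even with quantum messages.
\end{theorem}
\begin{proof}
Let $m=8T2^T$. Call a pair of questions {\em good} if the entangled strategy of Lemma~\ref{lem:game} wins on it with probability at least $0.99$. By Markov's inequality, a fraction $1-o(1)$ of the pairs are good.

Alice's input is a question and an $m$-bit tag $h_s$ for each complete answer $s$. Bob's is a question and tags $h'_{s'}$. The valid outputs are the tuples $(s,h_s,s',h'_{s'})$ such that $(s,s')$ wins or the pair of questions is not good. Playing the game and sending the answers with their tags gives the upper bound.

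Take an EPR protocol of cost $C$. Fix the questions and put the tags in superposition. Apply Lemma~\ref{lem:guess} to both players, this time with independent sets $\cS$ and $\cS'$. By part $(i)$, each player's measurement depends only on their own question and set. The measurements therefore form a strategy for the game that uses EPR pairs.

Let $E_{ss'}$ project onto the referee's output having names $s$ and $s'$. On good questions the family $(E_{ss'}\Xi)$, restricted to the winning pairs, has norm at least $0.98$. The $E_{ss'}$ are mutually orthogonal and commute with the players' operators. So, by part $(iii)$, each of $G_s$ and $G'_{s'}$ moves this family by at most $1/4$, in root mean square over $\cS$ and $\cS'$. The strategy thus wins on good questions with probability at least
\[ \E\sum_{\substack{s\in\cS,\;s'\in\cS'\\(s,s')\text{ wins}}}\|G_sG'_{s'}E_{ss'}\Xi\|^2\ge0.48^2\,p^2. \]
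Lemma~\ref{lem:game} gives $p=\Oh{2^{-0.139T}}$. By Eq.~(\ref{eq:p}), $C=\Omega(m\,2^{0.139T})=\Omega(m^{9/8})$.
\end{proof}

\section{Conclusions and future work}

EPR pairs can replace any bipartite state in a simultaneous protocol, at the price of squaring its cost, and some tasks require that price. Both bounds come from the same quantity. Without talking to each other, the players can prepare a state of spread $\Delta$ with probability $\Omega(1/\Delta)$, in a way that a referee can verify. For some states they cannot do better even if no verification is required.

Three questions are left open.
\begin{enumerate}
\item Determine the overhead for relations. Its exponent lies between $9/8$ and 2. Our tight bound uses the coherence of the output to make both players guess the same name.
\item Decide whether any superconstant overhead is needed for Boolean functions. Our lower bounds rely on long outputs.
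\item Bound the number of EPR pairs in terms of the input length. In our simulation it still depends on the dimension of the original state.
\end{enumerate}

\end{document}
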